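\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prp]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\fc{\mathfrak c}
\def\fI{\mathfrak i}
\def\fJ{\mathfrak j}
\def\ft{\mathfrak t}
\def\al{\alpha}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\La{\Lambda}
\def\Th{\Theta}
\def\id{\textnormal{id}}
\def\ind{\operatorname{ind}}
\def\Im{\operatorname{Im}}
\def\hd#1{\textbf{\emph{#1.}}}

\begin{document}

\title{The Determinant Line Bundle for Fredholm Families:\\
Existence, Maximality, and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
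\maketitle

\begin{abstract}
\noindent
Compatible systems of determinant line bundles are known to exist for norm-continuous families of Fredholm operators between Banach spaces. We construct them for all locally proper Fredholm families of locally constant index. The operators may act between arbitrary Hausdorff topological vector spaces, which may vary with the parameter. We prove that both conditions are necessary in any class of families closed under the basic operations of Fredholm theory. We also classify the normalized systems without assuming any naturality, commutativity, or associativity.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear map $D\colon X\to Y$ between real vector spaces is Fredholm if its kernel $\ka(D)$ and its cokernel $\fc(D)$ are finite-dimensional. Such a map has a \textsf{determinant line}
$$\la(D)=\La^{\rm top}\ka(D)\otimes\big(\La^{\rm top}\fc(D)\big)^*.$$
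If $D$ depends on a parameter $b$ in a topological space $B$, the kernels and cokernels may jump. The basic problem is to make the set
$$\det D=\bigsqcup_{b\in B}\la(D_b)$$
into a line bundle nevertheless, compatibly with exact sequences, direct sums, and compositions.

The construction goes back to Knudsen and Mumford \cite{KM} and to Quillen \cite{Q}. For norm-continuous families of operators between Banach spaces, Zinger established the full list of compatibilities \cite[Theorem~1]{Z} and classified the systems satisfying them \cite[Theorem~2]{Z}. Kaad and Nest \cite{KN} treat Fredholm complexes of Hilbert spaces, and Parker \cite[Appendix~A]{P} extends Zinger's conventions to bounded Fredholm complexes. Many natural families are not norm-continuous, and some have been treated separately. Abbondandolo and Majer \cite{AM} construct the determinant bundle over the Fredholm pairs in a Hilbert space. Hofer, Wysocki, and Zehnder \cite[Chapter~6]{HWZ} transport orientations for the linearizations of sc-Fredholm sections. In Hilbert spaces, the $K$-theoretic index is also defined under various weak continuity assumptions; see \cite{AS}, \cite{I}, and \cite[Section~4.1]{W}. These works give sufficient conditions adapted to particular settings.

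We determine the exact range of the construction. Call a family \textsf{regular} if its index is locally constant and it is locally proper as a map between the total spaces.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Theorem~\ref{main_thm} extends \cite[Theorem~1]{Z}, with all of its properties, to the regular families. The vector spaces need not be normed, complete, or locally convex, and they need not form locally trivial bundles. This covers, for example, gap-continuous Fredholm pairs of uncomplemented subspaces of a Banach space and operators between quasi-Banach spaces.
\item Theorem~\ref{max_thm} is the converse. If a class of Fredholm families with natural closure properties carries determinant line bundles, then its members are regular. No compatibility with exact sequences is needed for this conclusion.
\item Theorem~\ref{class_thm} classifies the systems that satisfy only the normalization properties. They are automatically natural. Associativity for direct sums then implies all of the other compatibility identities.
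\end{enumerate}
We do not consider complexes with more than two terms.

Local properness is a parametrized form of the regular convergence of Stummel, Grigorieff, and Vainikko; see \cite{AT}. The formula for the exact triple isomorphisms, their identities in finite dimensions, and the use of stabilizations are taken from \cite{Z}, whose names for the properties we keep. The usual trivialization of a kernel bundle by a bounded right inverse is not available in our setting. We replace it by Auerbach's volume-maximizing bases and an averaging argument.

Section~\ref{summ_sec} fixes the terminology and states Theorem~\ref{main_thm}. Section~\ref{concept_sec} gives examples, states Theorem~\ref{max_thm}, and deduces Theorem~\ref{class_thm} from Theorem~\ref{main_thm}. Section~\ref{alg_sec} contains the linear algebra. Theorems~\ref{main_thm} and~\ref{max_thm} are proved in Section~\ref{top_sec}.

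\section{The determinant line bundle}
\label{summ_sec}

\subsection{Notation and terminology}
\label{nota_subs}

All vector spaces are real, and all topological vector spaces are Hausdorff. The parameter spaces are arbitrary topological spaces. For a finite-dimensional vector space $V$, let $\la(V)=\La^{\rm top}V$. A short exact sequence $0\to V'\to V\to V''\to0$ gives an isomorphism
$$\wedge\colon\la(V')\otimes\la(V'')\to\la(V),$$
obtained by following a basis of $V'$ with lifts of a basis of $V''$. The element dual to a nonzero element $v$ of a line is denoted by $v^*$. For Fredholm maps $D_1$ and $D_2$, let
$$S\colon\la(D_1)\otimes\la(D_2)\to\la(D_2)\otimes\la(D_1),\qquad
S(\si_1\otimes\si_2)=(-1)^{(\ind D_1)(\ind D_2)}\si_2\otimes\si_1.$$

\hd{Families} A \textsf{family} over $B$ is a continuous map $E\to B$ with a vector space structure on each fiber $E_b$, such that $B$ is covered by open sets admitting charts. A \textsf{chart} over $W$ is a fiberwise linear homeomorphism of $E|_W$ onto a subset of $W\times X$, where $X$ is a topological vector space. This subset need not be closed. The family is \textsf{locally convex} if the spaces $X$ can be chosen locally convex. It has \textsf{enough sections} if each of its points lies on a continuous local section, as is the case for a locally trivial family. A \textsf{homomorphism} of families is a continuous fiberwise linear map over~$B$.

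A \textsf{Fredholm family} is a homomorphism $D\colon E\to F$ such that $F$ has enough sections and every $D_b$ is Fredholm. The continuity of $D$ is not a restriction. Any collection of Fredholm maps from subspaces of $X$ to $Y$ gives a Fredholm family, with $E\subset B\times X\times Y$ the union of their graphs and $D$ the projection to $B\times Y$.

\hd{Regularity} A homomorphism $D\colon E\to F$ is \textsf{locally proper} if for every $b_0\in B$ there are an open set $W\ni b_0$ and a neighborhood $\cN$ of $0\in E_{b_0}$ in $E|_W$ such that
\begin{quote}
every net in $\cN$ whose image converges to a point of $F_b$, with $b\in W$, has a subnet converging to a point of $E_b$.
\end{quote}
This condition survives shrinking $W$ and $\cN$. In a chart, we can thus take $\cN=E\cap(W\times U)$ with $U$ a closed balanced neighborhood of $0$ in $X$. A Fredholm family is \textsf{regular} if it is locally proper and $\ind D_b$ is locally constant.

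A homomorphism $P\colon E\to F$ is \textsf{compact} if, for some $W$ and $\cN$ as above, every net in $\cN$ whose projection converges to $b\in W$ has a subnet whose image converges to a point of $F_b$. If in addition every $P_b$ has finite rank, we call $D+P$ a \textsf{finite-rank perturbation} of $D$.

\hd{Morphisms and Exact Triples} A morphism $(\phi,\psi)\colon D_1\to D_2$ is a pair of homomorphisms with $D_2\phi=\psi D_1$. It is an \textsf{isomorphism} if $\phi$ and $\psi$ are homeomorphisms. It is a \textsf{quasi-isomorphism} if it induces isomorphisms of the kernels and the cokernels in every fiber; it then identifies the determinant lines. An \textsf{exact triple} $\ft=(D',D,D'')$ is a sequence of morphisms
$$0\longrightarrow D'\stackrel{\fI}{\longrightarrow}D\stackrel{\fJ}{\longrightarrow}D''\longrightarrow0$$
which is algebraically exact on the domains and on the targets in every fiber.

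\hd{Direct Sums and Compositions} The direct sum $D'\oplus D''$ comes with the split exact triple $(D',D'\oplus D'',D'')$. For $D_1\colon E_1\to E_2$ and $D_2\colon E_2\to E_3$, we use the exact triple $(D_1,D_2D_1\oplus\id_{E_2},D_2)$ with the maps
$$x_1\mapsto(x_1,D_1x_1),\quad(x_1,x_2)\mapsto D_1x_1-x_2,\qquad
x_2\mapsto(D_2x_2,x_2),\quad(x_3,x_2)\mapsto x_3-D_2x_2.$$
We identify $\la(D_2D_1\oplus\id)$ with $\la(D_2D_1)$ by the projection.

\hd{Stabilizations and Restrictions} A homomorphism $\Th\colon B\times\R^N\to F$ determines the \textsf{stabilization}
$$D_\Th\colon E\oplus\R^N\to F,\qquad D_\Th(x,u)=Dx+\Th u,$$
and an exact triple $(D,D_\Th,j_N)$, where $j_N\colon\R^N\to0$. Suppose that $G\subset F$ is a subfamily with enough sections and that $G_b+\Im D_b=F_b$ for all $b$. We then call $D\colon D^{-1}(G)\to G$ a \textsf{transverse restriction} of $D$. Its inclusion into $D$ is a quasi-isomorphism.

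The regular families are closed under pull-backs, direct sums, compositions, stabilizations, transverse restrictions, and finite-rank perturbations. The assertions about the index are algebraic. For local properness, take $\cN_1\cap D_1^{-1}(\cN_2)$ for a composition and $\cN\times[-1,1]^N$ for a stabilization. For a perturbation, first pass to a subnet on which $P$ converges. The other cases are immediate.

\subsection{Properties}
\label{prop_subs}

A \textsf{system of determinant line bundles} consists of two kinds of data.
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item For every regular family $D$, a topology on $\det D$ making it a line bundle. These topologies must be compatible with pull-backs by continuous maps.
\item For every exact triple $\ft$ of regular families over a point, an isomorphism
$$\Psi_\ft\colon\la(D')\otimes\la(D'')\to\la(D).$$
For an exact triple of regular families over any $B$, these isomorphisms must form a continuous bundle map $\det D'\otimes\det D''\to\det D$.
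\end{enumerate}
We write $\oplus_{D',D''}$ and $C_{D_1,D_2}$ for $\Psi_\ft$ in the cases of a direct sum and a composition. The properties below are those of \cite[Section~2.2]{Z}, formulated for families. Naturality~I is strengthened from isomorphisms to quasi-isomorphisms.

\hd{Naturality I} A quasi-isomorphism of regular families induces a continuous bundle map.

\hd{Naturality II} The maps $\Psi_\ft$ commute with quasi-isomorphisms of exact triples.

\hd{Normalization I} If every $D_b$ is surjective, then $\ka(D)\subset E$ is a vector bundle and $\det D$ is its top exterior power.

\hd{Normalization II} If $D'$ and $D''$ are surjective, then $\Psi_\ft$ is the map $\wedge$ for the short exact sequence of kernels.

\hd{Normalization III} If $D''$ is bijective, then $\si\mapsto\Psi_\ft(\si\otimes(1\otimes1^*))$ is induced by $\fI$. If $D'$ is bijective, then $\si\mapsto\Psi_\ft((1\otimes1^*)\otimes\si)$ is the inverse of the map induced by $\fJ$.

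\hd{Direct Sums I} The interchange of the summands carries $\oplus_{D',D''}$ to $\oplus_{D'',D'}\circ S$.

\hd{Direct Sums II} $\oplus_{D'\oplus D'',D'''}\circ(\oplus_{D',D''}\otimes\id)=\oplus_{D',D''\oplus D'''}\circ(\id\otimes\oplus_{D'',D'''})$.

\hd{Compositions I} $C_{D_2D_1,D_3}\circ(C_{D_1,D_2}\otimes\id)=C_{D_1,D_3D_2}\circ(\id\otimes C_{D_2,D_3})$.

\hd{Compositions II} If the target sequence of $\ft_1$ is the domain sequence of $\ft_2$, and $\ft_2\ft_1$ is the triple of the compositions, then
$$C_{D_1,D_2}\circ(\Psi_{\ft_1}\otimes\Psi_{\ft_2})
=\Psi_{\ft_2\ft_1}\circ(C_{D_1',D_2'}\otimes C_{D_1'',D_2''})\circ(\id\otimes S\otimes\id).$$

\hd{Exact Squares} For a commutative $3\times3$ array whose rows $\rm T,C,B$ and columns $\rm L,M,R$ are exact triples,
$$\Psi_{\rm C}\circ(\Psi_{\rm L}\otimes\Psi_{\rm R})=\Psi_{\rm M}\circ(\Psi_{\rm T}\otimes\Psi_{\rm B})\circ(\id\otimes S\otimes\id)$$
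on $\la(D_{\rm TL})\otimes\la(D_{\rm BL})\otimes\la(D_{\rm TR})\otimes\la(D_{\rm BR})$.

\hd{Complex Orientations} If $E$ and $F$ have continuous complex structures and $D$ is complex linear, the complex orientations of the lines $\la(D_b)$ vary continuously.

\hd{Complex Exact Triples} If $\ft$ is complex linear, $\Psi_\ft$ respects the complex orientations.

We now recall the isomorphisms defined in \cite[Section~4.2]{Z}. An exact triple $\ft$ of Fredholm maps has an exact sequence
\begin{equation}\label{six_e}
0\to\ka(D')\stackrel{\fI}{\to}\ka(D)\stackrel{\fJ}{\to}\ka(D'')\stackrel{\partial}{\to}
\fc(D')\stackrel{\fI}{\to}\fc(D)\stackrel{\fJ}{\to}\fc(D'')\to0.
\end{equation}
Let $x,u,v,w,y$ be nonzero elements of the top exterior powers of
$$\ka(D'),\quad\ka(D)/\Im\fI,\quad\ka(D'')/\Im\fJ,\quad\fc(D')/\Im\partial,\quad\fc(D)/\Im\fI,$$
respectively. With $\epsilon=(\ind D'')\dim\fc(D')+\dim\fc(D)\dim\Im\partial$, define
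\begin{equation}\label{Psi_e}
\Psi^1_\ft\big(x\otimes(\partial v\wedge w)^*\otimes(\fJ u\wedge v)\otimes(\fJ y)^*\big)
=(-1)^\epsilon(\fI x\wedge u)\otimes(\fI w\wedge y)^*.
\end{equation}
For $i\in\Z$, let $i_-=\max(0,-i)$. Denote by $\cA$ the set of collections $A$ of numbers $A_{i,c}\in\R^*$, indexed by the integers $i$ and $c\ge i_-$, such that $A_{i,0}=1$ for $i\ge0$. For $A\in\cA$, let
$$A(D)=A_{\ind D,\dim\fc(D)},\qquad
\Psi^A_\ft=\frac{A(D')A(D'')}{A(D)}\,\Psi^1_\ft.$$

\begin{mythm}\label{main_thm}
For every $A\in\cA$, there is a unique system of determinant line bundles on the regular families which has the exact triple isomorphisms $\Psi^A_\ft$ and satisfies Normalization~I. It also satisfies Naturality~I,II, Normalization~II,III, Direct Sums~I,II, Compositions~I,II, and Exact Squares. If $A_{i,c}>0$ whenever $i$ and $c$ are even, it satisfies Complex Orientations and Complex Exact Triples as well.
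\end{mythm}

We denote the resulting line bundles by $\det^A\!D$. The requirement that $F$ have enough sections cannot simply be omitted. Suppose that $E=F$ has the fiber $\R$ over $0\in[0,1]$ and zero fibers elsewhere. The automorphism $(2\,\id,\id)$ of $D=0$ then acts on the determinant lines by a discontinuous function.

\section{Conceptual considerations and classification}
\label{concept_sec}

\subsection{Comparison with other notions of continuity}

\hd{Norm-continuous families} Let $D_b\colon X\to Y$ be a norm-continuous family of Fredholm operators between Banach spaces. If $b_\al\to b$, the net $x_\al$ is bounded, and $D_{b_\al}x_\al\to y$, then $D_bx_\al\to y$. By the Open Mapping Theorem, $x_\al$ converges modulo $\ka(D_b)$ and so has a convergent subnet. The family is thus regular, and Theorem~\ref{main_thm} contains \cite[Theorem~1]{Z}.

The same argument proves local properness for quasi-Banach spaces, where kernels need not be complemented. The index is again locally constant. To see this, stabilize so that $D_b$ is surjective. By successive approximation, the nearby operators are surjective with a uniform bound for the solutions. Every element of $\ka(D_b)$ is therefore a limit of elements of the nearby kernels. Their dimension thus cannot drop, and it cannot rise by Lemma~\ref{bases_lmm}.

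\hd{Gap-continuous families} Let $T\colon Z\to Y$ be a bounded surjection of Banach spaces. Let $E_b\subset Z$ be closed subspaces, continuous in the gap topology, such that every $D_b=T|_{E_b}$ is Fredholm. The index of $D_b$ is that of the Fredholm pair $(E_b,\ka(T))$, which is locally constant by \cite[Theorem~IV.4.30]{Kato}. If $b_\al\to b$, a bounded net $x_\al\in E_{b_\al}$ differs from a net in $E_b$ by a net converging to $0$. The argument above thus shows that $D$ is regular. With $Z=X\oplus Y$, this covers the closed unbounded Fredholm operators. With $Z=Y\oplus Y$ and $T(v,w)=v-w$, it covers all Fredholm pairs of closed subspaces of $Y$.

\hd{Families with elliptic estimates} Let $X\subset X_0$ be a compact inclusion and $Y\subset Y_0$ a continuous inclusion of Banach spaces. Let $D\colon B\times X\to B\times Y$ be a Fredholm family of locally constant index which extends to a homomorphism $B\times X_0\to B\times Y_0$. Suppose that $x\in X_0$ and $D_bx\in Y$ imply
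$$x\in X\qquad\hbox{and}\qquad\|x\|_X\le C\big(\|D_bx\|_Y+\|x\|_{X_0}\big),$$
with $C$ locally uniform in $b$. Then $D$ is regular. Indeed, suppose that $b_\al\to b$, $x_\al$ is bounded in $X$, and $D_{b_\al}x_\al\to y$ in $Y$. A subnet converges in $X_0$ to some $x$ with $D_bx=y$. Thus $x\in X$, and the estimate applied to $x_\al-x$ gives convergence in $X$.

Neither part of regularity implies the other. On $\ell^2$, the operators that divide the $n$-th coordinate by $n$ converge strongly to the identity, and the resulting family is not locally proper. The isometries that shift the coordinates from the $n$-th one onward also converge strongly to the identity. This family is locally proper, but its index jumps.

\subsection{The range of the construction}

Let $\cC$ be a class of Fredholm families closed under pull-backs. A \textsf{natural topologization} of $\cC$ is a choice of a line bundle topology on $\det D$ for every $D\in\cC$ which is compatible with pull-backs and for which isomorphisms between members of $\cC$ induce continuous maps.

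\begin{mythm}\label{max_thm}
Let $\cC$ be a class of Fredholm families with a natural topologization. Every member of $\cC$ is regular under either of the following assumptions.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The domains are locally convex, $\cC$ is closed under finite-rank perturbations and under direct sums with constant operators between finite-dimensional spaces, and the section $1\otimes1^*$ is continuous for every fiberwise bijective member of $\cC$.
\item The class $\cC$ is closed under stabilizations and transverse restrictions.
\end{enumerate}
\end{mythm}

By Theorem~\ref{main_thm} and Subsection~\ref{nota_subs}, the regular families satisfy~(b), and those with locally convex domains satisfy~(a). They thus form the largest possible class in each case. The operations in~(a) preserve trivial bundles, so this case applies to classes of operators between fixed spaces.

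\begin{rmk}
Local convexity cannot be dropped from~(a). The space $X=L^{1/2}[0,1]$ has no nonzero continuous linear functionals. Let $M_n$ multiply a function by $1/n$ on $[0,1/n]$ and by $1$ elsewhere, and let $M_\infty=\id$. This is a Fredholm family over $\Z^+\cup\{\infty\}$. The small multiples of the functions $n^2\mathbf 1_{[0,1/n]}$ show that it is not locally proper. Let $\cC$ consist of the families
$$\begin{pmatrix}M&\Th\\0&\de\end{pmatrix}\colon X\oplus V\to X\oplus V',$$
where $M$ is a pull-back of the above family and $V,V'$ are finite-dimensional. Homomorphisms of finite rank vanish on $X$, and isomorphisms preserve $X$. The identification of the determinant lines with $\det^1\!\de$ therefore gives a natural topologization satisfying the other conditions in~(a).
\end{rmk}

\subsection{Classification of determinant line bundles}

Call $A\in\cA$ \textsf{reduced} if $A_{i,i_-}=1$ for all $i$. Call a function $g\colon\Z\times\Z\to\R^*$ \textsf{normalized} if $g(i,j)=1$ whenever $i,j\ge0$ or $ij=0$.

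\begin{mythm}\label{class_thm}
The systems of determinant line bundles satisfying Normalization~I,II,III correspond bijectively to the pairs $(A,g)$ with $A$ reduced and $g$ normalized. The system corresponding to $(A,g)$ consists of the bundles $\det^A\!D$ and the isomorphisms
$$\Psi_\ft=g(\ind D',\ind D'')\,\Psi^A_\ft.$$
Every such system satisfies Naturality~I,II. Each of the Direct Sums~II, Compositions~I, Compositions~II, and Exact Squares properties holds if and only if the system is one of those in Theorem~\ref{main_thm}.
\end{mythm}

\begin{proof}
Every pair $(A,g)$ gives such a system, since the indices are locally constant. Conversely, let $(\det,\Psi)$ be a system satisfying Normalization~I,II,III. Define $r(\ft)\in\R^*$ by $\Psi_\ft=r(\ft)\Psi^1_\ft$.

\emph{Step 1. If $\ft_0$ is finite-dimensional and $\ft_0\to\ft$ is a quasi-isomorphism injective on all six spaces, then $r(\ft_0)=r(\ft)$.} Let $D\colon X\to Y$ be one of the operators of $\ft$, and let $D_0\colon X_0\to Y_0$ be the corresponding operator of $\ft_0$. The induced map $X/X_0\to Y/Y_0$ is bijective. The family $\widehat D$ over $[0,1]$ with the fiber $D_0$ at $0$ and $D$ elsewhere is therefore a transverse restriction of a constant family, and so is regular. Let $Q\subset[0,1]\times(Y/Y_0)$ have the fiber $0$ at $0$ and $Y/Y_0$ elsewhere. There is an exact triple $(D_0,\widehat D,\id_Q)$, with $D_0$ constant. By Normalization~I,III, the inclusion of $D_0$ trivializes $\det\widehat D$. It trivializes $\det^1\!\widehat D$ for the same reason, so these bundles coincide.

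The three families $\widehat D$ form an exact triple, on which $\Psi$ and $\Psi^1$ are continuous in the same topologies. Their ratio is $r(\ft_0)$ at $0$ and $r(\ft)$ elsewhere. This proves the claim.

\emph{Step 2. The topologies for matrices.} Let $\de$ range over the space of linear maps $\R^{n+i}\to\R^n$, and let $\Th=\id_{\R^n}$. By Step~1, the number $r(\de,\de_\Th,j_n)$ depends only on $i$, $n$, and $c=\dim\fc(\de)$; denote it by $a_{i,n}(c)$. By Normalization~I and the continuity of $\Psi$ and $\Psi^1$, multiplication by $a_{i,n}(c)$ is a homeomorphism $\det\de\to\det^1\!\de$.

By Normalization~I,III, the identification $\la(\de)=\la(\de\oplus\id_\R)$ is continuous in both systems. Thus $a_{i,n+1}(c)/a_{i,n}(c)$ is a continuous function of $\de$. It takes finitely many values and so is constant. It follows that
$$A_{i,c}=a_{i,n}(c)/a_{i,n}(i_-)$$
is independent of $n\ge c$ and defines a reduced $A\in\cA$. Multiplication by $A(\de)$ is likewise a homeomorphism $\det^A\!\de\to\det^1\!\de$. Hence $\det\de=\det^A\!\de$. The same connectedness argument shows that no other reduced collection has this property.

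\emph{Step 3. The isomorphisms.} By Step~2, the ratio $\Psi_\ft/\Psi^A_\ft$ is continuous on families of triples of matrices. It also has the invariance property of Step~1. Multiply the three operators of such a triple by $s\in[0,1]$. For $s>0$, this does not change its isomorphism class. The ratio therefore equals its value at $s=0$, and so depends only on the dimensions of the domains and targets of $D'$ and $D''$. It is unchanged if $\id_\R$ is added to $D$ and to one of $D'$ and $D''$. It is thus a function $g(\ind D',\ind D'')$, and $g$ is normalized by Normalization~II,III. By Step~1 and Lemma~\ref{red_lmm}, the same formula holds for every $\ft$.

Every regular family $D$ locally has a surjective stabilization, by Proposition~\ref{ker_prp}. The formula for the triple $(D,D_\Th,j_N)$ and Normalization~I now give $\det D=\det^A\!D$. This establishes the bijection, and Naturality~I,II follow from Theorem~\ref{main_thm}.

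\emph{Step 4. The identities.} By Theorem~\ref{main_thm}, each of Direct Sums~II and Compositions~I amounts to
\begin{equation}\label{coc_e}
g(i,j)\,g(i+j,l)=g(j,l)\,g(i,j+l)\qquad\forall\,i,j,l\in\Z.
\end{equation}
Each of Compositions~II and Exact Squares amounts to
$$g(i,j)\,g(k,l)\,g(i+j,k+l)=g(i,k)\,g(j,l)\,g(i+k,j+l),$$
which gives \eqref{coc_e} for $k=0$. Assume \eqref{coc_e}. Define $\mu\colon\Z\to\R^*$ by $\mu(0)=1$ and $\mu(i+1)=\mu(i)/g(i,1)$, so that $\mu(i)=1$ for $i\ge0$. The function
$$h(i,j)=g(i,j)\,\frac{\mu(i+j)}{\mu(i)\mu(j)}$$
satisfies \eqref{coc_e} and $h(i,0)=h(i,1)=1$. Taking $l=1$ gives $h(i,j)=h(i,j+1)$, and so $h\equiv1$. The system is thus the one of Theorem~\ref{main_thm} for the collection $\mu(i)A_{i,c}$.
\end{proof}

\begin{rmk}
Families with varying fibers are needed only in Step~1, whose conclusion also follows from Naturality~II. The proof therefore applies in the Banach space setting of \cite{Z} as well. There, a continuous system satisfying Naturality~II, Normalization~I,II,III, and Direct Sums~II also satisfies Direct Sums~I, Compositions~I,II, and Exact Squares. Some associativity assumption is necessary: the function $g$ equal to $2$ at $(-1,-1)$ and to $1$ elsewhere is normalized and violates \eqref{coc_e}.
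\end{rmk}

\section{Linear algebra}
\label{alg_sec}

The vector spaces in this section carry no topology. A subspace $V\subset Y$ is \textsf{transverse} to $D\colon X\to Y$ if $V+\Im D=Y$. The inclusion of $D\colon D^{-1}(V)\to V$ into $D$ is then a quasi-isomorphism. If $D$ is Fredholm and $V$ is finite-dimensional, so is $D^{-1}(V)$.

\begin{lmm}\label{red_lmm}
The target sequence of an exact triple $\ft$ of Fredholm maps contains a short exact sequence $0\to V'\to V\to V''\to0$ of finite-dimensional subspaces transverse to $D',D,D''$. For any such sequence, the restrictions of $D',D,D''$ to the preimages form an exact triple.
\end{lmm}

\begin{proof}
For the first claim, split the target sequence and choose large enough subspaces of the two summands. For the second, apply the Snake Lemma to the surjections $X'\to Y'/V'$, $X\to Y/V$, and $X''\to Y''/V''$.
\end{proof}

\begin{prp}\label{alg_prp}
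For Fredholm maps between arbitrary vector spaces, the isomorphisms $\Psi^A_\ft$ satisfy Naturality~II, Normalization~II,III, Direct Sums~I,II, Compositions~I,II, and Exact Squares. They satisfy Complex Exact Triples if $A_{i,c}>0$ for all even $i$ and $c$.
\end{prp}

\begin{proof}
The number $A(D)$ is invariant under quasi-isomorphisms and equals $1$ for surjective $D$. It thus suffices to consider $\Psi^1$. By \cite[Sections~4.2 and~4.3]{Z}, the isomorphisms \eqref{Psi_e} have all of the listed properties for operators between Banach spaces. We use this only for finite-dimensional spaces.

Normalization~II,III can be read off from \eqref{Psi_e}. Naturality~II holds because \eqref{Psi_e} involves only the sequence \eqref{six_e}. For each remaining property, it is therefore enough to find a finite-dimensional subdiagram whose inclusion is a quasi-isomorphism on every operator involved. This is clear for direct sums. For a complex triple, use Lemma~\ref{red_lmm} with complex subspaces.

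In an exact square, the targets $Y_{\rm TM}$ and $Y_{\rm CL}$ are subspaces of $Y_{\rm CM}$ with intersection $Y_{\rm TL}$. A choice of complements thus presents the square of targets as the direct sum of its four corners. Large finite-dimensional subspaces of the corners give an exact square of transverse subspaces. Their preimages form an exact square by Lemma~\ref{red_lmm}.

For a chain of maps $D_k\colon X_k\to X_{k+1}$ with $1\le k\le m$, choose a finite-dimensional $V_{m+1}$ transverse to $D_m\cdots D_1$, and let $V_k=D_k^{-1}(V_{k+1})$. Then $V_{k+1}$ is transverse to $D_k\cdots D_1$, and hence to every partial composition ending in $X_{k+1}$. This handles Compositions~I. For Compositions~II, make this choice for the three chains at once, starting with an exact sequence provided by Lemma~\ref{red_lmm} for $\ft_2\ft_1$.
\end{proof}

From now on, fix $A$ and write $\Psi=\Psi^A$. Let $\Omega_N\in\la(j_N)$ be the standard volume element. The triple $(D,D_\Th,j_N)$ defines an isomorphism
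$$\cI_\Th\colon\la(D)\to\la(D_\Th),\qquad\cI_\Th(\si)=\Psi(\si\otimes\Omega_N).$$
For an exact triple $\ft$ and linear maps $\Th'\colon\R^{N'}\to Y'$ and $\widetilde\Th\colon\R^{N''}\to Y$, let
\begin{equation}\label{Th_e}
\Th=(\fI\Th',\widetilde\Th)\colon\R^{N'+N''}\to Y,\qquad\Th''=\fJ\widetilde\Th\colon\R^{N''}\to Y''.
\end{equation}
The three stabilizations form an exact triple $\ft_\Th=(D'_{\Th'},D_\Th,D''_{\Th''})$. Apply Exact Squares to the array with the columns $\ft$, $\ft_\Th$, and $(j_{N'},j_{N'+N''},j_{N''})$. Along with Normalization~II for the last column, this gives
\begin{equation}\label{stab_e}
\cI_\Th\circ\Psi_\ft=(-1)^{N'\ind D''}\,\Psi_{\ft_\Th}\circ(\cI_{\Th'}\otimes\cI_{\Th''}).
\end{equation}

\section{Topology}
\label{top_sec}

\subsection{Kernel bundles}

We view an $m$-tuple $T$ of vectors in a topological vector space $X$ as a linear map $\R^m\to X$. The evaluation $(T,u)\mapsto Tu$ is continuous. Suppose that $T_\al\to T$ and $T$ is injective. Then $T_\al$ is eventually injective, and
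\begin{equation}\label{coef_e}
T_\al u_\al\to Tu\qquad\Longrightarrow\qquad u_\al\to u.
\end{equation}
If either claim failed, normalizing and passing to a subnet would produce a unit vector in $\ka(T)$.

Let $D$ be a locally proper Fredholm family. Choose a chart $E|_W\subset W\times X$ and a closed balanced neighborhood $U$ as in the definition, and let $K_b=\ka(D_b)$. If $b_\al\to b$ in $W$, every net $x_\al\in K_{b_\al}\cap U$ has a subnet converging to a point of $K_b\cap U$. In particular, $K_b\cap U$ is compact.

Call a basis $T$ of an $m$-dimensional subspace $L\subset K_b$ \textsf{maximal} if it spans a parallelepiped of the largest volume among the $m$-tuples in $L\cap U$. Such bases exist by compactness. Replacing the $i$-th vector of $T$ by $Tu$ multiplies the volume by $|u_i|$. A maximal basis thus satisfies
\begin{equation}\label{cube_e}
T^{-1}(U)\subset[-1,1]^m.
\end{equation}

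\begin{lmm}\label{bases_lmm}
Suppose that $b_\al\to b$ in $W$ and that $T_\al$ is a maximal basis of an $m$-dimensional subspace of $K_{b_\al}$. Then a subnet of $T_\al$ converges to a linearly independent $m$-tuple in $K_b$. In particular, $\dim K_{b'}\le\dim K_b$ for all $b'$ near $b$.
\end{lmm}

\begin{proof}
A subnet converges to a tuple $T$ in $K_b$. If $T$ is not injective, then $Tu=0$ for some $u\notin[-1,1]^m$. Thus $T_\al u\to0$, and $T_\al u$ eventually lies in $U$, contrary to \eqref{cube_e}. For the last claim, take $m=\dim K_b+1$.
\end{proof}

\begin{prp}\label{ker_prp}
If $D$ is regular and $D_{b_0}$ is surjective, then over some neighborhood of $b_0$ every $D_b$ is surjective and $\ka(D)\subset E$ is a trivial vector bundle.
\end{prp}

\begin{proof}
Let $k=\dim K_{b_0}$. After shrinking $W$, we have $\dim K_b\le k$ and $\ind D_b=k$ for all $b\in W$. Thus $D_b$ is surjective and $\dim K_b=k$.

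The space $X$ is completely regular. We can therefore choose a continuous function $\chi\colon X\to[0,1]$ with $\chi(0)=1$ which vanishes outside $U$. We can also extend linear coordinates on $K_{b_0}$ from the compact set $K_{b_0}\cap U$ to continuous functions $h_1,\ldots,h_k$ on $X$, not necessarily linear. Define
$$s_i(b)=\int_{K_b}\chi(x)h_i(x)\,x\,dx\bigg/\!\int_{K_b}\chi(x)\,dx\ \in K_b.$$
These are integrals of compactly supported continuous functions on a finite-dimensional space, and the ratio is independent of the normalization of the Lebesgue measure. The matrix of the integrals of $\chi h_ih_j$ over $K_{b_0}$ is positive definite. Hence $s_1(b_0),\ldots,s_k(b_0)$ is a basis of $K_{b_0}$.

To see that $s_i$ is continuous, let $b_\al\to b$ in $W$. By Lemma~\ref{bases_lmm}, maximal bases $T_\al$ of $K_{b_\al}$ converge along a subnet to a basis $T$ of $K_b$. By \eqref{cube_e}, the functions $\chi\circ T_\al$ and their pointwise limit $\chi\circ T$ vanish outside $[-1,1]^k$. On this cube, $\chi\circ T_\al$ and $h_i\circ T_\al$ converge uniformly. Therefore
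$$s_i(b_\al)=T_\al\bigg(\int_{\R^k}\chi(T_\al u)h_i(T_\al u)\,u\,du\bigg/\!\int_{\R^k}\chi(T_\al u)\,du\bigg)\longrightarrow s_i(b)$$
along this subnet. Since the original net was arbitrary, $s_i$ is continuous. The sections $s_i$ thus form a basis of $K_b$ for $b$ near $b_0$. The resulting continuous bijection from the trivial bundle to $\ka(D)$ has a continuous inverse by \eqref{coef_e}.
\end{proof}

\subsection{Continuity of overlap and exact triple maps}

Let $D$ be regular. Since $F$ has enough sections, Proposition~\ref{ker_prp} shows that $B$ is covered by open sets $W$ over which $D$ has a surjective stabilization $D_\Th$. Over such a set, $\ka(D_\Th)$ is a vector bundle. The \textsf{$\Th$-topology} on $\det D|_W$ is the one that makes $\cI_\Th$ a homeomorphism onto $\La^{\rm top}\ka(D_\Th)$.

\begin{lmm}\label{cont_lmm}
Let $\ft$ be an exact triple of regular families, and let $\Th',\Th,\Th''$ be homomorphisms related as in \eqref{Th_e}. If $D'_{\Th'}$ and $D''_{\Th''}$ are surjective, then so is $D_\Th$, and $\Psi_\ft$ is continuous in the corresponding three topologies.
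\end{lmm}

\begin{proof}
By \eqref{six_e}, $D_\Th$ is surjective and the three kernel bundles form a short exact sequence. By Normalization~II, $\Psi_{\ft_\Th}$ is the continuous map $\wedge$ for this sequence. The claim follows from \eqref{stab_e}, in which the sign is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Suppose that $D_{\Th_1}$ and $D_{\Th_2}$ are surjective over the same open set. Apply Lemma~\ref{cont_lmm} to the triple $(D,D,0)$ with $\Th'=\Th_1$ and $\widetilde\Th=\Th_2$. The $\Th''$-topology on $\det0$ is the product topology. By Normalization~III, the $\Th_1$-topology thus equals the $(\Th_1,\Th_2)$-topology. Similarly, the $\Th_2$-topology equals the $(\Th_2,\Th_1)$-topology. By Naturality~II, the interchange of the two Euclidean factors carries $\cI_{(\Th_1,\Th_2)}$ to $\cI_{(\Th_2,\Th_1)}$ up to a constant sign. The $\Th$-topologies therefore agree on overlaps and make $\det D$ a line bundle.

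This construction commutes with pull-backs. It satisfies Normalization~I, as seen by taking $N=0$. It is also forced by Normalization~I and the continuity of $\Psi$ for the triples $(D,D_\Th,j_N)$, which proves uniqueness.

Given an exact triple and $b\in B$, choose local sections $\Th'$ of $F'$ spanning $\fc(D'_b)$ and local sections $\widetilde\Th$ of $F$ whose images span $\fc(D''_b)$. By Proposition~\ref{ker_prp}, Lemma~\ref{cont_lmm} applies near $b$. Thus $\Psi$ is continuous.

Let $(\phi,\psi)\colon D_1\to D_2$ be a quasi-isomorphism. If $(D_1)_\Th$ is surjective, then so is $(D_2)_{\psi\Th}$, and $\phi\oplus\id$ is an isomorphism of their kernel bundles. By Naturality~II, it intertwines $\cI_\Th$ and $\cI_{\psi\Th}$. This proves Naturality~I.

If $D$ is complex linear, choose $\Th$ complex linear. Then $\ka(D_\Th)$ is a complex vector bundle. Under the sign condition on $A$, the map $\cI_\Th$ respects the complex orientations by Complex Exact Triples. This proves Complex Orientations. The remaining properties are contained in Proposition~\ref{alg_prp}.
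\end{proof}

\subsection{Orientations along paths and necessity of regularity}

Let $\cC$ have a natural topologization. The automorphism $(2\,\id,2\,\id)$ of $D\in\cC$ acts on $\la(D_b)$ by $2^{\ind D_b}$. The index is therefore locally constant, and it remains to prove local properness.

For a directed set $\La$, let $\La^+=\La\sqcup\{\infty\}$. The points of $\La$ are isolated, and a neighborhood of $\infty$ must contain a tail of $\La$. A net $b_\al\to b$ is the same as a continuous map $\La^+\to B$. We write $D_\al$ and $D_\infty$ for the fibers of the pull-back of $D$. All nets below are taken inside the domains of charts $E|_W\subset W\times X$ and $F|_W\subset W\times Y$.

We first assume~(a). If $D$ is bijective, $1\otimes1^*$ determines the \textsf{canonical orientation} of $\la(D)$. The next lemma shows that naturality forces the wall-crossing rule of \cite[Section~5.3]{Z} for paths of rank one.

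\begin{lmm}\label{wall_lmm}
Let $D_0$ be a continuous linear bijection. Let $x$ be a vector in its domain and $f$ a continuous functional with $f(x)\ne1$. Suppose that the family
$$D_t=D_0-tf(\cdot)D_0x,\qquad t\in[0,1],$$
belongs to $\cC$. Then the canonical orientations at $t=0$ and $t=1$ extend to a continuous orientation over $[0,1]$ if and only if $f(x)<1$.
\end{lmm}

\begin{proof}
The operator $D_t$ is bijective unless $tf(x)=1$. This settles the case $f(x)<1$. If $f(x)>1$, let $\tau=1/f(x)$ and $\rho=\id-2\tau f(\cdot)x$. Then
$$\rho^2=\id,\qquad\rho x=-x,\qquad D_t\rho=D_{2\tau-t}.$$
Over a small interval centered at $\tau$, the pair $(\rho,\id)$ is thus an isomorphism from $(D_{2\tau-t})$ to $(D_t)$. It preserves $1\otimes1^*$ for $t\ne\tau$. It acts by $-1$ on $\la(D_\tau)$, because $\ka(D_\tau)=\R x$.

Choose a nowhere zero continuous section over $[0,1]$, and write it as $a(t)\,1\otimes1^*$ for $t\ne\tau$. By~(a), the function $a$ is continuous. By naturality, $a(2\tau-t)/a(t)\to-1$ as $t\to\tau$. Hence $a(0)$ and $a(1)$ have opposite signs.
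\end{proof}

\begin{proof}[Proof of Theorem~\ref{max_thm}(a)]
We take $X$ to be locally convex.

\emph{Step 1. If $D\in\cC$ is fiberwise bijective, then its inverse is continuous.} Suppose not. After a pull-back to some $\La^+$, there are $x_\al\in E_\al$, $x_\infty\in E_\infty$, and a continuous seminorm $p$ on $X$ such that
$$y_\al\equiv D_\al x_\al\longrightarrow y_\infty\equiv D_\infty x_\infty,\qquad p(x_\al-x_\infty)\ge1.$$
By the Hahn--Banach Theorem, there are functionals $f_\al$ with $|f_\al|\le p$ and $f_\al(x_\al-x_\infty)\ge1$. After passing to a subnet, they converge pointwise to a functional $f_\infty$ with $|f_\infty|\le p$. Choose $c\ne0$ with $f_\infty(x_\infty)<c<f_\infty(x_\infty)+1$. After passing to a tail,
\begin{equation}\label{sides_e}
f_\infty(x_\infty)<c<f_\al(x_\al)\qquad\forall\,\al\in\La.
\end{equation}
The function $(\al,z)\mapsto f_\al(z)$ is continuous on $\La^+\times X$ and bounded for $p(z)\le1$. Therefore
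$$D_{\al,t}=D_\al-\frac tc\,f_\al(\cdot)\,y_\al,\qquad(\al,t)\in\La^+\times[0,1],$$
is a finite-rank perturbation of a pull-back of $D$ and belongs to $\cC$.

Since $[0,1]$ is compact, the determinant line bundle of this family is trivial over the product of $[0,1]$ with a neighborhood of $\infty$. The operators with $t=0,1$ are bijective, and their sections $1\otimes1^*$ are continuous in $\al$. For $\al$ near $\infty$, the two canonical orientations thus extend over $\{\al\}\times[0,1]$ if and only if they extend over $\{\infty\}\times[0,1]$. By \eqref{sides_e}, however, $f_\al(x_\al)/c$ and $f_\infty(x_\infty)/c$ lie on opposite sides of $1$. This contradicts Lemma~\ref{wall_lmm}.

\emph{Step 2. For $D\in\cC$ and $b\in B$, some continuous seminorm on $X$ is a norm on $\ka(D_{b'})$ for all $b'$ near $b$.} Suppose not. Let $\La$ be the directed set of pairs $\al=(W,p)$, with $W$ a neighborhood of $b$ and $p$ a continuous seminorm. Choose $b_\al\in W$ and a nonzero $x_\al\in\ka(D_{b_\al})$ with $p(x_\al)=0$. Then $c_\al x_\al\to0$ for every net of scalars $c_\al$. Choose continuous functionals $f_\al$ with $f_\al(x_\al)=1$, and let
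$$\phi_\al=\id+f_\al(\cdot)x_\al,\qquad\phi_\infty=\id.$$
The inverse of $\phi_\al$ is $\id-\frac12f_\al(\cdot)x_\al$, so $\phi$ is a homeomorphism over $\La^+$. The automorphism $(\phi,\id)$ acts by $2$ on every $\la(D_\al)$ and by $1$ on $\la(D_\infty)$. This contradicts naturality.

\emph{Step 3. If $D\in\cC$ and $D_b$ is bijective, then so is $D_{b'}$ for all $b'$ near $b$.} We can assume that the index vanishes everywhere and that $p$ is a norm on every kernel. Let $\La$ be the directed set of pairs $\al=(W,V)$, with $W$ a neighborhood of $b$ and $V$ a balanced neighborhood of $0$ in $Y$. If the claim fails, we can choose $b_\al\in W$ with $\ka(D_{b_\al})\ne0$.

By the Hahn--Banach Theorem, there is a $p$-continuous projection of $X$ onto $\ka(D_\al)$. Compose it with an isomorphism onto a complement of $\Im D_\al$ in $F_\al$. Rescale the resulting map $P_\al$ so that it sends $\{p\le1\}$ into $V$, and let $P_\infty=0$. Then $D+P$ is a fiberwise bijective finite-rank perturbation over $\La^+$. If $x_\al\in\ka(D_\al)$ and $p(x_\al)=1$, then $(D_\al+P_\al)x_\al\to0$. This contradicts Step~1.

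\emph{Step 4. Conclusion.} Let $D\in\cC$ and $b\in B$. Choose a continuous linear map $f\colon X\to\R^k$ which restricts to an isomorphism on $\ka(D_b)$. Choose local sections $\Th$ whose values at $b$ give a basis of $\fc(D_b)$. Near $b$, the family
$$\widetilde D\colon E\oplus\R^N\to F\oplus\R^k,\qquad\widetilde D(x,u)=\big(Dx+\Th u,f(x)\big),$$
is a finite-rank perturbation of $D\oplus0$, and $\widetilde D_b$ is bijective. By Steps~3 and~1, $\widetilde D$ is a homeomorphism over an open neighborhood $W$ of $b$. If $|f(x_\al)|\le1$ and $Dx_\al$ converges over $W$, then $\widetilde D(x_\al,0)$ converges along a subnet, and hence so does $x_\al$. Thus $D$ is locally proper.
\end{proof}

\begin{rmk}
For strongly continuous families of operators between fixed Banach spaces over metric spaces, this proof needs only sequences and norm-continuous perturbations. In Step~1, replace $x_\al$ by $x_\al-x_\infty$. Then $y_\infty=0$, the perturbations converge to $0$ in norm, and $f_\infty$ is not needed. Step~2 is vacuous, and the perturbations in Steps~3 and~4 can be taken norm-continuous.
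\end{rmk}

\begin{proof}[Proof of Theorem~\ref{max_thm}(b)]
We first establish the following statement for $D\in\cC$ with $D_b$ surjective.
\begin{quote}
$(\star)$ The operators near $D_b$ are surjective. For every net $b_\al\to b$, every basis of $\ka(D_b)$ is the limit of bases of $\ka(D_{b_\al})$ along a subnet.
\end{quote}
It suffices to consider a universal net $b_\al\to b$. Pull back to $\La^+$. Let $G_\al$ be a complement of $\Im D_\al$ in $F_\al$, and let $G_\infty=0$. The subfamily $G$ has enough sections. The corresponding transverse restriction is the zero map $K\to G$, where $K=\ka(D)$. Its automorphism $(\id,2\,\id)$ acts on the determinant lines by $2^{-\dim G_\al}$. Hence $G_\al=0$ eventually, and then $\dim K_\al=\dim K_\infty$ eventually as well.

Let $L$ be the set of $x\in K_\infty$ each of whose neighborhoods in $X$ meets $K_\al$ for a cofinal set of $\al$. Since the net is universal, each such neighborhood meets $K_\al$ eventually. Thus $L$ is a linear subspace. An automorphism of $K_\infty$ that fixes $L$ pointwise, extended by the identity on every $K_\al$, is a homeomorphism of $K$. If $L\ne K_\infty$, we can choose one with determinant $2$, contrary to naturality. Hence $L=K_\infty$. Every basis of $K_\infty$ is thus, along a subnet, the limit of tuples in $K_\al$. These tuples are eventually bases, which proves~$(\star)$.

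Now let $D\in\cC$ and $b_0\in B$. Since the local properness of $D_\Th$ implies that of $D$, we can assume that $D_{b_0}$ is surjective. Choose a closed balanced neighborhood $U$ of $0$ in $X$ that misses a unit sphere of $\ka(D_{b_0})$. For all $b$ in an open neighborhood $W$ of $b_0$, the operator $D_b$ is surjective and $U$ contains no line of $\ka(D_b)$. Otherwise, the converging bases in~$(\star)$ would give a line of $\ka(D_{b_0})$ in $U$.

Suppose that $x_\al\in E_{b_\al}\cap U$ and that $y_\al=Dx_\al$ converges to $y\in F_b$ with $b\in W$. Choose $x\in E_b$ with $D_bx=y$. Pull back to $\La^+$ and stabilize by the section $(y_\al)$. By~$(\star)$, the kernel element $(x,-1)$ is the limit of kernel elements over a subnet. Rescaling them, we obtain $x_\al'\to x$ with $Dx_\al'=y_\al$. By~$(\star)$ again, we can write
$$x_\al-x_\al'=T_\al u_\al$$
along a subnet, with $T_\al$ converging to a basis $T$ of $\ka(D_b)$. Suppose that $|u_\al|\to\infty$ and $u_\al/|u_\al|\to u$ along a further subnet. Then
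$$cTu=\lim\frac{c\,x_\al}{|u_\al|}\in U\qquad\forall\,c\in\R,$$
contrary to the choice of $W$. Thus $u_\al$ has a convergent subnet, and so does $x_\al$. This shows that $D$ is locally proper.
\end{proof}

\end{document}
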